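# A short proof of the Mordecki–Salminen verification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordecki and Salminen showed that a continuous Green potential is the value function of an optimal stopping problem for a Hunt process if it majorizes the reward and equals it on a half-line carrying its measure. We give a short, self-contained proof by comparing two occupation densities. The optimal stopping time is never approximated, and a boundary argument is needed only when the measure has an atom at the threshold. The proof shows that the integrability and decay hypotheses of the theorem are unnecessary, and it applies to every closed stopping set.

## 1. The theorem

We work in the setting of [MS, §2]. Let $X$ and $\hat X$ be transient Hunt processes on $\mathbb R$, with their usual augmented filtrations. Their resolvents $G_\alpha$ and $\hat G_\alpha$ are in duality with respect to a $\sigma$-finite measure $m$. Transience means that almost every path eventually leaves each compact set for good. (The word is not defined in [MS]. Remark 1 shows that the choice of definition does not matter.)

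Fix a discount rate $r\ge0$. A measurable function $f:\mathbb R\to[0,\infty]$ is *excessive* if $e^{-rt}E_xf(X_t)\uparrow f(x)$ as $t\downarrow0$, for every $x$. It is *co-excessive* if the same holds for $\hat X$. We use the following parts of the setting, labelled $(h_1)$, $(h_3)$ and $(p_1)$–$(p_3)$ in [MS].

* **(H1)** $G_r(x,dy)=G(x,y)\,m(dy)$, where the Green kernel $G$ is jointly measurable, excessive in $x$ and co-excessive in $y$.
* **(H2)** For $\alpha>0$, each measure $\hat G_\alpha(y,\cdot)$ is absolutely continuous with respect to $m$, and $\hat G_\alpha f$ is continuous when $f$ is bounded and measurable with compact support.

For a continuous reward $g\ge0$ put, as in [MS],
$$Z_t=e^{-rt}g(X_t),\qquad Z_\infty=\limsup_{t\to\infty}Z_t .$$

**Theorem.** *Let $S\subset\mathbb R$ be closed and let $\sigma$ be a Radon measure carried by $S$. Suppose that*
$$V(x)=\int G(x,y)\,\sigma(dy)$$
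*is finite and continuous, that $V\ge g$ on $\mathbb R$, and that $V=g$ on $S$. Let $\tau^*=\inf\{t\ge0:X_t\in S\}$. Then, for every $x$,*
$$V(x)=\sup_\tau E_xZ_\tau=E_xZ_{\tau^*},$$
*where the supremum is over all stopping times with values in $[0,\infty]$.*

The main theorem of Mordecki and Salminen [MS, Theorem 3.1] is the case $S=[x^*,\infty)$, under the two further hypotheses
$$\text{(I)}\quad E_x\sup_{t\ge0}Z_t<\infty,\qquad\qquad \text{(D)}\quad \lim_{x\to-\infty}V(x)=0 .$$
Their two-sided theorem [MS, Theorem 3.3] is the case $S=(-\infty,x_*]\cup[x^*,\infty)$, under (I).

## 2. Earlier proofs and what is new

The proof in [MS] takes the upper bound from Dynkin's characterization of the value function. For the lower bound it imports from Kunita and Watanabe [KW, Proposition 6.2] the harmonicity of the Green kernel off its pole. It applies this at the exit times from $(-n,x^*-1/n)$ and lets $n\to\infty$. The exit positions may be unbounded on both sides, and (I) and (D) serve to dominate this limit.

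I know of no other published proof of the full theorem. Later verification theorems have different hypotheses.

* When $\sigma$ has a density with respect to $m$, Dynkin's formula gives a very short argument; see [CCMS, §2], written for diffusions.
* Crocce and Mordecki [CM] allow an atom at $x^*$, but use the product form of the Green function of a one-dimensional diffusion.
* Crocce [C] treats processes with continuous paths or one-sided jumps.
* Christensen, Salminen and Ta [CST] assume a representation as an expected supremum instead of a Green potential.

The proof below fixes the starting point and works in the other variable of the kernel. It compares the occupation density of the whole path with that of the path after $\tau^*$. These agree on $(x^*,\infty)$, because the process spends no time there before $\tau^*$. Only the point $x^*$ remains, and near that point $V$ is bounded. This gives three simplifications.

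1. No theorem of potential theory or optimal stopping is quoted. Beyond the definition of a Hunt process and basic integration, we use only convergence and optional sampling for nonnegative supermartingales.
2. The exhaustion of the continuation region and its domination estimate disappear, and with them (I) and (D). If $\sigma(\{x^*\})=0$, no limit of stopping times is taken at all.
3. One argument covers the one-sided problem, the two-sided problem and every other closed $S$.

The ingredients are classical. Upgrading almost-everywhere relations between excessive functions is the standard device behind Hunt's switching formula [BG, VI.1.16]. Approaching a compact set through its open neighbourhoods also goes back to Hunt. The identity we obtain at $\tau^*$ is a form of the domination principle for continuous potentials. What I claim as new is the short direct route to the verification theorem and the removal of (I) and (D) from it.

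## 3. Proof

**Lemma.** *If $a,b$ are co-excessive and $a\le b$ $m$-a.e. on an open set $U$, then $a\le b$ everywhere on $U$.*

*Proof.* For $f\ge0$ put
$$R_kf(y)=k\hat G_{r+k}f(y)=\hat E_y\int_0^\infty e^{-s}\,e^{-rs/k}f(\hat X_{s/k})\,ds .$$
Co-excessivity gives $R_ka\uparrow a$ and $R_kb\le b$. Thus $a=\sup_{j,k}R_k\big(1_{[-j,j]}\min(a,j)\big)$, which is lower semicontinuous by (H2).

Let $y\in U$. Since $R_k$ ignores $m$-null sets, $b(y)\ge R_kb(y)\ge R_k(a1_U)(y)$. As $k\to\infty$ we have $\hat X_{s/k}\to y$, so Fatou's lemma gives $b(y)\ge a(y)$. ∎

*Proof of the Theorem.* Fix $x$ and put $Y_t=e^{-rt}V(X_t)$.

**Step 1: the upper bound.** The function $V$ is continuous, and it is excessive because it is a mixture of excessive functions. So $Y$ is a nonnegative right-continuous supermartingale, with a limit $Y_\infty$. Since $Z\le Y$ on $[0,\infty]$, optional sampling gives
$$E_xZ_\tau\le E_xY_\tau\le V(x)\qquad\text{for every stopping time }\tau .$$

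**Step 2: occupation densities.** For a stopping time $\tau$ put
$$u_\tau(y)=E_x\big[e^{-r\tau}G(X_\tau,y);\ \tau<\infty\big].$$
This is a mixture of co-excessive functions, hence co-excessive. Tonelli's theorem and the strong Markov property give, for Borel sets $B$,
$$\int u_\tau\,d\sigma=E_x[Y_\tau;\ \tau<\infty]<\infty,\qquad 
\int_Bu_\tau\,dm=E_x\int_\tau^\infty e^{-rt}1_B(X_t)\,dt. \tag{1}$$
By the second formula, the following relations hold $m$-a.e. By the Lemma, they hold pointwise.

* **(i)** $u_\tau\le u_\rho$ whenever $\rho\le\tau$ a.s.
* **(ii)** $u_\tau=u_0$ on any open set that $X$ does not visit during $[0,\tau)$.

On $\{\tau^*<\infty\}$ we have $X_{\tau^*}\in S$, so $Z_{\tau^*}=Y_{\tau^*}$. The first formula in (1) therefore gives
$$E_xZ_{\tau^*}\ge\int u_{\tau^*}\,d\sigma,\qquad\text{while}\qquad V(x)=\int u_0\,d\sigma .$$
It remains to show that $u_{\tau^*}=u_0$ $\sigma$-a.e. By (ii), this equality holds on the interior of $S$. If $\sigma(\partial S)=0$, the proof is finished.

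**Step 3: the boundary.** Let $K\subset\partial S$ be compact and nonempty; for the half-line, $K=\{x^*\}$. Put
$$T_n=\inf\{t\ge0:\operatorname{dist}(X_t,K)<1/n\},\qquad T=\sup_nT_n .$$
On $\{T_n<\infty\}$ we have $\operatorname{dist}(X_{T_n},K)\le1/n$. So the variables $Y_{T_n}1_{\{T_n<\infty\}}$ are bounded by a constant.

On $\{T<\infty\}$, quasi-left-continuity gives $X_{T_n}\to X_T\in K$ a.s. Hence these variables tend to $Y_T$ there, and $T\ge\tau^*$ a.s. On $\{T=\infty\}$ they tend to $0$: by discounting if $r>0$, and because transience makes $T_n$ eventually infinite if $r=0$.

By (ii), $u_{T_n}=u_0$ on $K$. By (i), $u_T\le u_{\tau^*}\le u_0$ and $u_T\le u_{T_n}$. So (1) and bounded convergence give
$$0\le\int_K(u_0-u_{\tau^*})\,d\sigma\le\int_{\mathbb R}(u_{T_n}-u_T)\,d\sigma
=E_x[Y_{T_n};T_n<\infty]-E_x[Y_T;T<\infty]\longrightarrow0 .$$
Thus $u_{\tau^*}=u_0$ $\sigma$-a.e. on each such $K$, and hence on $\partial S$. ∎

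## 4. Remarks

**Remark 1 (the definition of transience is immaterial).** Transience was used once, in Step 3 with $r=0$, where it would suffice to know that $Y_\infty=0$ a.s. This already follows from the finiteness of $G_0(x,B)$ for compact $B$, which [MS] assume separately in $(h_2)$.

To see this, let $r=0$ and consider $u_t$ for constant times $t$. By (1), (i) and that finiteness, $u_t\downarrow0$ $m$-a.e. as $t\to\infty$. By duality, (1) and the Markov property, every Borel set $B$ satisfies
$$\int_B\hat G_1u_t\,dm=\int u_t\,G_11_B\,dm=\int_t^\infty(1-e^{t-s})P_x(X_s\in B)\,ds\ \ge\ \tfrac12\int_Bu_{t+1}\,dm .$$
The function $\hat G_1u_t$ is co-excessive, since $\hat G_1$ commutes with the semigroup of $\hat X$. So the Lemma gives $u_{t+1}\le2\hat G_1u_t$ everywhere.

For $\sigma$-a.e. $y$ we have $\hat G_1u_0(y)\le u_0(y)<\infty$. For such $y$, (H2) and dominated convergence give $\hat G_1u_t(y)\to0$. Hence $E_xY_t=\int u_t\,d\sigma\to0$, and $Y_\infty=0$ a.s. by Fatou's lemma.

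**Remark 2 (dropping (I) is a real extension).** Let $X$ be Brownian motion with drift $-1/2$, let $r=0$, and let $m$ be Lebesgue measure. Then $G(x,y)=2\min(1,e^{x-y})$. Take $S=[1,\infty)$ and $\sigma(dy)=\frac12e^yy^{-2}\,dy$ on $S$. The potential
$$V(x)=\int_1^\infty\min(e^x,e^y)\,y^{-2}\,dy$$
is finite and continuous, and $V(x)\ge e^x/x$ for $x\ge1$. The Theorem applies to $g(x)=V(x)\min(1,x^+)$.

Under $P_0$, the overall maximum of $X$ is exponentially distributed with mean $1$. Therefore
$$E_0\sup_tg(X_t)\ge\int_1^\infty\frac{e^z}{z}\,e^{-z}\,dz=\infty ,$$
so (I) fails.

**Remark 3 (Step 3 cannot be omitted).** Let $X_t=X_0+t$ and $r=1$, so that $G(x,y)=e^{x-y}1_{\{x<y\}}$ with respect to Lebesgue measure. Take $S=[0,\infty)$, $\sigma=\delta_0$ and $g=0$. Then $V(x)=e^x1_{\{x<0\}}$ satisfies every hypothesis except continuity at $0$, yet the value function is $0$. An atom at the threshold therefore requires an argument that uses the regularity of $V$ there.
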